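# De Sitter ground state of scalar-tensor gravity and all of its stealth extensions with dust

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-minimally coupled scalar can roll on an exact de Sitter space without gravitating. We determine every spacetime on which a non-constant scalar can hide in this way when dust is present. No symmetry or smallness is assumed, and the coupling function, the kinetic function and the potential are arbitrary. If the scalar varies along the dust flow, the spacetime is necessarily FRW. Otherwise there is exactly one further family, made of rigidly rotating dust. For the coupling $\xi\phi^2R$ this family exists only at $\xi=1$, and we give it in closed form. As a by-product, every dust spacetime that is conformal to an Einstein space is FRW.

## I. Introduction

The accelerating universe [1] is well described by general relativity with dust and a cosmological constant. Scalar-tensor gravity (STG) is the simplest rival of this description. It is therefore natural to ask on which spacetimes the two theories agree exactly, although the scalar is not constant.

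Zhang and Li [2] found such a state in vacuum: an exact de Sitter space on which the scalar rolls along a non-constant potential. They then added homogeneous dust and studied the conformally coupled case numerically. Their vacuum is a *stealth* configuration [3], meaning that the scalar drops out of the gravitational equations. De Sitter stealths also appear in [4, 6].

Much more is now known on FRW backgrounds. Every FRW universe carries conformally coupled stealths, including inhomogeneous ones [5]. For the other couplings $\xi\phi^2R$, a stealth on an FRW universe other than de Sitter must be homogeneous [6]. Homogeneous stealths have been reconstructed on dark-energy backgrounds [7], and perturbed with the metric held fixed [8]. All these works prescribe the geometry. It was expected in [5] that cosmological fluctuations would spoil the stealth property, but to our knowledge this has not been proved.

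At conformal coupling the question becomes the classical problem of fluids conformal to Einstein spaces. Van den Bergh [9] treated it under extra hypotheses, such as a Ricci-flat conformal metric together with vanishing shear, vanishing vorticity or two Killing vectors.

Here we solve the problem for dust with no assumption on the geometry, and for all non-minimal STG theories at once. Section II reduces the stealth condition to one equation and recovers the de Sitter state. Section III states and proves the classification. Section IV contains the conclusions.

## II. De Sitter state for general STG

We take the four-dimensional action
$$
S=\int d^4x\sqrt{-g}\left[\tfrac12F(\phi)R-\tfrac12Z(\phi)(\nabla\phi)^2-V(\phi)+L_{\rm dust}\right],\qquad F_\phi\neq0 . \tag{1}
$$
The model of [2] has $F=1/\kappa-\xi\phi^2$ and $Z=1$. All functions are smooth. The field equation is
$$
FG_{ab}=\rho u_au_b+Z\nabla_a\phi\nabla_b\phi+\nabla_a\nabla_bF-\left[\Box F+\tfrac12Z(\nabla\phi)^2+V\right]g_{ab}. \tag{2}
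$$
Where $d\phi\ne0$, the scalar equation follows from (2) and the conservation of dust. We call a solution *stealth* if the same metric and the same dust also satisfy
$$
G_{ab}+\Lambda g_{ab}=\mu u_au_b,\qquad \mu=\kappa\rho, \tag{3}
$$
for some constants $\kappa>0$ and $\Lambda$.

Extending the field redefinition of [3, 6], we put
$$
f=F-\frac1\kappa,\qquad J=\exp\int\frac{Z}{F_\phi}\,d\phi,\qquad d\sigma=J\,dF,\qquad h(\sigma)=Jf . \tag{4}
$$
Given (3), equation (2) is equivalent to the pair
$$
\nabla_a\nabla_b\sigma=\alpha u_au_b+\beta g_{ab},\qquad \alpha=h\mu, \tag{5}
$$
$$
\alpha-3\beta=W+\chi N,\qquad N=\tfrac12(\nabla\sigma)^2,\quad W=J(V-\Lambda F),\quad \chi=\frac{1-h_\sigma}{h}, \tag{6}
$$
for a function $\beta$. For linear $h$, (5) is the generalized quasi-Einstein equation [10]. An important quantity is
$$
\epsilon=h_\sigma+\frac12=\frac32+\frac{fZ}{F_\phi^2}. \tag{7}
$$
In the model of [2], $\epsilon=3/2-1/(4\xi)$, so $\epsilon\equiv0$ means conformal coupling.

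We also write $u$ for the one-form $u_a$. Contracting (5) with $\nabla\sigma$, and taking its divergence, gives
$$
dN=\alpha\dot\sigma\,u+\beta\,d\sigma, \tag{8}
$$
$$
d(\alpha-3\beta)=\chi\alpha\dot\sigma\,u+(\mu/2+\Lambda)\,d\sigma, \tag{9}
$$
where a dot is the derivative along $u$. Hence $\alpha-3\beta-\chi N$ is automatically a function of $\sigma$. So every solution of (3) and (5) with $d\sigma\neq0$ is locally a stealth, and (6) supplies its potential.

Consider first $\mu=0$ and $\Lambda>0$. After a shift of $\sigma$, equations (8) and (9) give $\beta=-\Lambda\sigma/3$ and $2N=N_0-\Lambda\sigma^2/3$. The Ricci identity then shows that the generically non-null vector $\nabla\sigma$ annihilates the Weyl tensor. In four dimensions this forces the Weyl tensor to vanish, as in Brinkmann's classical result [11]. Thus the space is de Sitter, $\sigma$ is a linear function of the five embedding coordinates, and
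$$
V=\Lambda F+\frac{\Lambda\sigma}{J}+\frac{Z\,(N_0-\Lambda\sigma^2/3)}{2J^2F_\phi^2}. \tag{10}
$$
The solution of [2] is the case $N_0=0$, $\sigma\propto\exp(t\sqrt{\Lambda/3})$.

## III. Dust without symmetry

Our main result is the following.

**Theorem.** *Consider a stealth solution of (1) with $\rho>0$. On an open dense subset of the region $d\phi\ne0$, it is locally one of the following.*

*(i) The metric is FRW, with Hubble rate $H$, and $\sigma=\sigma(t)$ solves $\ddot\sigma-H\dot\sigma=h\mu$.*

*(ii) The metric is FRW and $\epsilon\equiv0$. If $g=\Omega^2\eta$ with $\eta$ flat, and $\sigma$ is shifted so that $h=-\sigma/2$, then $\sigma=\Omega\,(C_0+B_ax^a+C_1x_ax^a)$ with constant coefficients.*

*(iii) The dust rotates rigidly, and*
$$
ds^2=-(dt+\vartheta)^2+dx^2+r(x)^2d\Omega_k^2, \tag{11}
$$
$$
r'^2=k-\Lambda r^2+\frac{\omega_0^2}{r^2}\ne0,\qquad \mu=2\Lambda+\frac{4\omega_0^2}{r^4}, \tag{12}
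$$
$$
\sigma=\sigma(x),\qquad \sigma'=Cr,\qquad h(\sigma)=Cr'/\mu . \tag{13}
$$
*Here $d\Omega_k^2$ is a two-metric of constant curvature $k$, $d\vartheta$ is $2\omega_0$ times its area form, and $C,\omega_0$ are non-zero constants.*

*Conversely, each of these is a stealth solution, with $V$ given by (6). In particular, the metric is FRW wherever $\dot\phi\neq0$.*

For the coupling $\xi\phi^2R$, classes (i) and (ii) are the solutions of [5, 6]. The metrics (11) are among the locally rotationally symmetric dust solutions of Ellis [12]. What is new is that they carry a stealth, and that the list is complete.

It suffices to show that every open set contains a smaller one on which (i), (ii) or (iii) holds. We may therefore assume that each function we meet vanishes either identically or nowhere. In particular $h$ and $\alpha$ are non-zero. We use the standard fact that shear-free irrotational dust is locally FRW [13].

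### A. An adapted frame

Write $\nabla\sigma=-vu+yn$, where $v=\dot\sigma$ and $n$ is a unit vector orthogonal to $u$. Then $2N=y^2-v^2$. If $y\equiv0$, equation (5) gives $\nabla_Xu=-(\beta/v)X$ for all $X\perp u$, which is class (i). From now on $y\ne0$.

Choose an orthonormal frame $u,\ e_1=n,\ e_A$, with $A=2,3$. A prime denotes the derivative along $n$. On tensors with indices $A,B$, the dot, the prime and $D_A$ denote covariant derivatives projected on the plane of the $e_A$. Our conventions are
$$
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad R(X,Y,U,T)=\langle R(X,Y)U,T\rangle,\qquad \mathcal K=R(e_2,e_3,e_3,e_2).
$$

Let $K_{ij}=\langle\nabla_{e_i}u,e_j\rangle$, and let $M$ be the block $K_{AB}$. Denote the symmetric trace-free part of $M$ by $\Sigma$, and put $S=\frac12{\rm tr}\,\Sigma^2$. Since $u$ is geodesic, (5) reads
$$
\begin{gathered}
\dot v=\alpha-\beta,\qquad \dot y=0,\qquad \nabla_un=0,\\
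e_i(v)=yK_{i1},\qquad e_i(y)=\beta\delta_{i1}+vK_{i1},\qquad y\langle\nabla_{e_i}n,e_A\rangle=\beta\delta_{iA}+vK_{iA}.
\end{gathered} \tag{14}
$$

We shall twice use the following fact.

(P) *If $S\neq0$, $e_A(S)=0$ and $D_A\Sigma_{AB}=0$, then $D_A\Sigma=0$.*

Indeed, constancy of the norm gives $D_A\Sigma=t_A\,I\Sigma$, where $I$ is the rotation by a right angle. Since $I\Sigma$ is invertible, the divergence condition forces $t_A=0$.

### B. Rolling scalar: reduction to two dimensions

Suppose $v\ne0$, and put $p_A=K_{A1}$. Since $e_A(\sigma)=e_A(N)=0$, equation (6) gives $e_A(\beta)=e_A(\alpha)/3$. The $(e_2,e_3)$, $(e_A,u)$ and $(e_A,n)$ components of the exterior derivative of (8) then give
$$
M=M^T,\qquad e_A(\alpha)=-\frac{3\alpha y}{2v}\,p_A,\qquad \varpi_A\equiv K_{A1}-K_{1A}=\frac{y^2}{2v^2}\,p_A . \tag{15}
$$
Differentiating $e_A(v)=yp_A$ along $u$, and using the conservation of vorticity $\mathcal L_u\,du=0$, we find
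$$
\dot p+(K_{11}+M)p=-\frac\alpha v\,p,\qquad \dot\varpi+(K_{11}+M)\varpi=0 .
$$
If $p\ne0$, these equations and (15) require $2\dot v+\alpha=0$, that is, $3\alpha=2\beta$. Together with $e_A(\beta)=e_A(\alpha)/3$ this gives $e_A(\alpha)=0$, and hence $p=0$. So $p=\varpi=0$ in every case.

With $H_1=K_{11}$, the connection is now
$$
\nabla_nu=H_1n,\quad \nabla_nn=H_1u,\quad \nabla_{e_A}u=M_{AB}e_B,\quad \nabla_{e_A}n=L_{AB}e_B,\quad yL=\beta+vM . \tag{16}
$$
Every function obeys the commutation rule $(\Phi')^{\boldsymbol\cdot}-(\dot\Phi)'=-H_1\Phi'$. The $e_A$ are tangent to two-surfaces on which $\sigma,v,y,\mu,\beta$ and all their dot and prime derivatives are constant. Put
$$
H=\tfrac12{\rm tr}\,M,\qquad \ell=\tfrac12{\rm tr}\,L=\frac{\beta+vH}{y},\qquad \Delta=H-H_1 .
$$
These too are constant on the two-surfaces, because $H_1=v'/y$ and $H_1+2H=-\dot\mu/\mu$.

The curvature components $R(u,e_A,u,e_B)$, $R(u,e_A,n,e_B)$ and $R(n,e_A,n,e_B)$ form the matrices
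$$
\mathcal A=\dot M+M^2,\qquad \mathcal B=\dot L+ML=M'+LM-H_1L,\qquad \mathcal C=L'+L^2-H_1M . \tag{17}
$$
Define $w$ by $\dot H_1+H_1^2=(\Lambda+2w)/3-\mu/6$. With a circle marking trace-free parts, (3) gives
$$
\begin{gathered}
\tfrac12{\rm tr}\,\mathcal A=\frac\Lambda3-\frac{\mu+2w}{6},\qquad {\rm tr}\,\mathcal B=0,\qquad \tfrac12{\rm tr}\,\mathcal C=\frac{w-\mu-\Lambda}{3},\\
\mathcal A^\circ=\mathcal C^\circ,\qquad \mathcal K=\frac{\mu+2w+\Lambda}{3}.
\end{gathered} \tag{18}
$$
The $(u,n)$ planes are totally geodesic. Hence ${\rm Ric}(u,e_A)=0$ gives $R(u,e_A,e_2,e_3)=0$, and so $D_A\Sigma_{AB}=0$. The Ricci identity for $\nabla\sigma$ gives
$$
\begin{gathered}
y\mathcal B-v\mathcal A=\dot\beta+\alpha M,\qquad y\mathcal C-v\mathcal B=\beta',\\
\dot\beta=-\alpha H_1-v(\dot H_1+H_1^2),\qquad (\alpha-\beta)'=y(\dot H_1+H_1^2).
\end{gathered} \tag{19}
$$

Put $z=w/\alpha$. Taking traces in (17)–(19), and adding the conservation of dust, we obtain
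$$
\Delta=vz,\quad \alpha'=y\Big(w-\frac\mu2\Big),\quad \beta'=\frac y3(w-\mu-\Lambda),\quad \dot\beta=-\alpha H+\frac v6(\mu+2w-2\Lambda), \tag{20}
$$
$$
\dot H+H^2+S=\frac\Lambda3-\frac{\mu+2w}6,\qquad \dot\mu=-\mu(3H-\Delta), \tag{21}
$$
$$
H'=-\ell\Delta-\frac{vS}y,\qquad \dot\ell=-H\ell-\frac{vS}{y},\qquad \ell'+\ell^2+\frac{v^2S}{y^2}-HH_1=\frac{w-\mu-\Lambda}3 . \tag{22}
$$

The $(u,e_2,e_3;e_3,e_2)$ component of the Bianchi identity is
$$
\dot{\mathcal K}=-2H\mathcal K+H\,{\rm tr}\,\mathcal A-{\rm tr}\big[\Sigma(\mathcal A^\circ-v\mathcal B^\circ/y)\big].
$$
The last term vanishes by (18) and (19). Introduce $b=1/(2h)$ and $c=-\epsilon/h$, which are functions of $\sigma$ with $\mu=2b\alpha$ and $b_\sigma=b(b+c)$. Then
$$
(\mu+2w)^{\boldsymbol\cdot}=-3H(\mu+2w),\qquad\text{and hence}\qquad \dot z=vz(c-z). \tag{23}
$$
Inserting $\Delta=vz$ in $\dot\Delta+\Delta(H+H_1)+S=-w$ yields the constraint
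$$
S=z\left[\beta-2\alpha-2vH+v^2(2z-c)\right]. \tag{24}
$$

If $z\equiv0$, then $S=\Delta=0$ and the metric is FRW. Thus $\mu'=0$, and the equation for $\alpha'$ gives $\epsilon=0$. For $h=-\sigma/2$, equation (5) says that $\sigma^{-2}g$ is Einstein. Equivalently, the flat Hessian of $\sigma/\Omega$ is proportional to $\eta$. This is class (ii). In subsections C and D we show that $z\neq0$ is impossible.

We need one more observation. By (8), $\sigma$ and $N$ are independent functions, and any $\Phi(\sigma,N)$ satisfies $\Phi'/y-\dot\Phi/v=\alpha\Phi_N$. Suppose that $\alpha$ or $\beta$ is affine in $N$, with coefficients depending on $\sigma$. By (6) both are, say $\alpha=jN+\alpha_0$ and $\beta=\beta_1N+\beta_0$. Taking $\Phi=\alpha$ and $\Phi=\beta$, and using (20) and (21), we get
$$
H=v\gamma(\sigma),\qquad j=3\gamma+c,\qquad \beta_1=\gamma-b . \tag{25}
$$
This always applies when $\epsilon\ne0$. Indeed, (6), (8) and (9) give $\mu/2-\chi\beta=W_\sigma+\chi_\sigma N-\Lambda$. Together with (6), this is a linear system for $(\mu,\beta)$ with determinant $\epsilon$.

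### C. Rolling scalar with $\Sigma\ne0$

The trace-free parts of (19) give $2N\mathcal A^\circ=\alpha v\Sigma$ and $2N\mathcal B^\circ=\alpha y\Sigma$. In particular $N\neq0$. By (17) and (14), the function $\Phi=\ln(\sqrt S/|y|)$ satisfies
$$
\dot\Phi=-2H+\frac{\alpha v}{2N},\qquad \Phi'=-2\ell+\frac{\alpha y}{2N}.
$$
Equation (22) implies $\dot\ell-H'+H_1\ell=0$. The commutation rule for $\Phi$ therefore reduces to $y(\alpha/N)^{\boldsymbol\cdot}=v(\alpha/N)'$. Hence $\alpha=j(\sigma)N$ with $j\ne0$, and (25) holds for every $\epsilon$.

Put $\Gamma=\gamma_\sigma+\gamma^2$ and $s=\gamma+b$. The equations for $\alpha'$ and $H'$ become
$$
z=\frac{j_\sigma}{j}+\gamma+\frac{\beta_0}N,\qquad S=-y^2\Gamma+(sN-\beta_0)z . \tag{26}
$$
The equation for $\dot H$ then turns into an identity in $\sigma$ and $N$:
$$
(\alpha-\beta)\gamma-2N\Gamma+(sN-\beta_0)z+\tfrac13\alpha(z+b)=\tfrac13\Lambda . \tag{27}
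$$
Its $1/N$ term gives $\beta_0=0$, so $z=z(\sigma)$. Its constant term gives $\Lambda=0$. The equation for $\beta'$ and the remaining term of (27) now read
$$
\Gamma=\tfrac13j(z+b)-\gamma b,\qquad j\gamma-\gamma^2+3\gamma b+sz=\tfrac13j(z+b). \tag{28}
$$

By (21), $S$ is constant on the two-surfaces. By (P) they carry a non-zero parallel trace-free tensor, so they are flat. Their Gauss equation is then $\mathcal K=H^2-\ell^2-2NS/y^2$. Substituting $y\ell=y^2\gamma-sN$, $v^2=y^2-2N$, (26) and (28), we find
$$
s(s+2z)=0 . \tag{29}
$$
Finally, comparison of (24) with (26) gives
$$
y^2\left[\Gamma+z(2z+\gamma-j)\right]=2z(s+2z)N . \tag{30}
$$
There are two branches.

*Branch $s=-2z$.* Equations (28) and (30) become
$$
j(4z+\gamma)=3(z+\gamma)(2z+\gamma),\qquad j(z+4\gamma)=6(z+\gamma)(z+2\gamma).
$$
Since $jz\ne0$, we have $z+\gamma\neq0$. Eliminating $j$ leaves $z(2z+3\gamma)=0$. Thus $z=-3\gamma/2$, $b=2\gamma$ and $j=-3\gamma/5$, with $\gamma\ne0$. So $j/b$ is constant. But $j_\sigma/j=z-\gamma=-5\gamma/2$, whereas $b_\sigma/b=b+c=-8\gamma/5$. This is a contradiction.

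*Branch $s=0$.* Now $\gamma=-b\ne0$, so $\gamma_\sigma=\gamma(c-\gamma)$ and $\Gamma=\gamma c$. The first equation of (28) gives $jz=4\gamma c$. Hence $j_\sigma=j(z-\gamma)=3\gamma_\sigma$, and $c$ is a non-zero constant. Equation (30) becomes
$$
3(c-\gamma)(5\gamma-c)\,y^2=64\,\gamma cN .
$$
We take its logarithmic derivative along $u$, using $\dot y=0$ and $\dot N=-vN(\gamma+c)$. The result is $5(c-\gamma)=c-5\gamma$. So $c=0$, again a contradiction.

### D. Rolling scalar with $\Sigma=0$ and $z\ne0$

Now $\Delta\neq0$. Also $H\not\equiv0$. Otherwise (22) would give $\ell=0$, hence $\beta=0$, while (25) would give $\beta_1=-b\neq0$. The commutation rule for $H$ yields
$$
(\mu+2w)'=-6\ell w . \tag{31}
$$

Fix one dust line. Define $r$ and $\Theta$ on it, each up to a non-zero real factor, by $\dot r=Hr$ and $\dot\Theta=-\Delta\Theta$. Then $\Theta$ is a non-constant function of $r$. The quantities $6m=(\mu+2w)r^3$ and $\nu=\mu r^3\Theta\ne0$ are constant on the line. With $\lambda=\Lambda/3$ and $Y=r\Theta$, the evolution equations are
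$$
\ddot r=\lambda r-\frac{m}{r^2},\qquad \ddot Y=\Big(\lambda+\frac{2m}{r^3}-\frac\mu2\Big)Y .
$$
They have the first integrals $r\dot r^2=P(r)\equiv2m+Er+\lambda r^3$ and $\dot r\dot Y-\ddot rY=\nu/(2r)+E_1$, with real constants $E,E_1$. Hence
$$
P\,r\Theta_r+(3m+Er)\Theta=\frac\nu2+E_1r . \tag{32}
$$

This equation is linear with polynomial coefficients. Its solution continues analytically, through the complex $r$ plane, to a slit neighbourhood of $r=0$. Every polynomial identity in $r,\Theta,\Theta_r$ survives the continuation. The spacetime itself need not reach $r=0$.

When $m\ne0$ we normalize $2m=1$ and $\nu=3$. Near $r=0$,
$$
\Theta=C_*\,r^{-3/2}P^{1/2}+1+ar+a_2r^2+a_3r^3+\cdots, \tag{33}
$$
where $a=2(E_1-E)/5$ is real, and
$$
a_2=-\tfrac47Ea,\qquad a_3=\tfrac8{21}E^2a,\qquad a_4=-\tfrac2{11}(4Ea_3+\lambda a).
$$
If $a=0$, the whole series reduces to $1$. So $C_*$ and $a$ cannot both vanish.

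*Case $\epsilon\equiv0$.* Here $c=0$, and (24) can be written as
$$
2w+3H\Delta-2\Delta^2=y\ell z .
$$

Suppose first that $m\equiv0$. Then $w=-\mu/2$, and $\ell=0$ by (31), so $\mu=3H\Delta-2\Delta^2$. Equation (22) gives $H'=0$ and $\Delta^2-\frac52H\Delta+H^2=\Lambda/3$. It follows that $\Delta'=\mu'=0$. This contradicts $h\mu'=yw\ne0$, which follows from (20).

So $m\ne0$. Along the line, $y$ is constant, $\ell\propto1/r$, and $z\propto\Theta$ by (23). The constraint becomes
$$
3\Theta(\Theta-1)-3P\,\Theta\,r\Theta_r-2P\,(r\Theta_r)^2=c_*r^2\Theta^3 \tag{34}
$$
with $c_*$ constant. If $C_*\ne0$, the left side behaves as $3C_*^2r^{-3}$, while the right side is $O(r^{-5/2})$. Hence $C_*=0$ and $a\ne0$. The orders $r^2$ and $r^3$ of (34) give
$$
c_*=-\tfrac97Ea-2a^2,\qquad 3ac_*=\tfrac87E^2a+\tfrac97Ea^2 .
$$
Eliminating $c_*$, we get $4E^2+18Ea+21a^2=0$. This quadratic form is positive definite, since $18^2<4\cdot4\cdot21$. So $a=0$, a contradiction.

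*Case $\epsilon\neq0$.* Now $H=v\gamma(\sigma)$, and the equation for $H'$ reads $y(\gamma_\sigma+\gamma^2)=z(y\gamma-\ell)$. It follows that $(y\gamma-\ell)^{\boldsymbol\cdot}=-H_1(y\gamma-\ell)$. The commutation rule also gives $(y')^{\boldsymbol\cdot}=-H_1y'$. So $y\gamma-\ell$ and $y'$ are both proportional to $1/(r\Theta)$ along the line, while $\ell\propto1/r$.

By (14), $v\Delta=y\ell-y'$. Therefore $r^2\Theta^2H\Delta=r^2\Theta^2\gamma\,(y\ell-y')$ is a polynomial in $\Theta$ of degree at most two, with constant coefficients. On the other hand, $H\Delta=-P\,r\Theta_r/(r^3\Theta)$. Using (32), we obtain
$$
\Theta\left(\frac\nu2-3m\Theta\right)=r\,Q(\Theta),\qquad \deg Q\le2 . \tag{35}
$$
Thus $r$ is a rational function of $\Theta$, and (32) is a rational identity in $\Theta$. If $Q(0)\ne0$, then $r$ and $r\Theta_r$ vanish at $\Theta=0$, and (32) gives $\nu=0$. Hence $Q(0)=0$, and $\Theta$ is a Möbius function of $r$.

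If $m=0$, this function has the form $k_0+k_1/r$. Letting $r\to0$ in (32) again gives $\nu=0$. So $m\ne0$.

Since $\Theta$ is a Möbius function, $C_*=0$ in (33), $a\neq0$, and $a,a_2,a_3,\dots$ is a geometric sequence. From $aa_3=a_2^2$ we get $E=0$. Then $a_4=0$ gives $\lambda=0$, and $\Theta=1+ar$.

This holds on every dust line, so $\Lambda=0$ and $3H^2=\mu+2w$ on an open set. Differentiating along $n$, with (22) and (31), gives $\ell(H\Delta-w)=0$. If $\ell\equiv0$, the last equation of (22) gives $H\Delta=w$ as well. But $\Theta=1+ar$ implies
$$
H\Delta=-\frac{a}{r^2\Theta},\qquad w=\frac{3a}{2r^2\Theta},
$$
and these differ. This completes the case $v\neq0$.

### E. Scalar constant along the dust flow

Let $v\equiv0$. By (14) and (8), $\beta=\alpha$ and $K_{i1}=0$, and $y,\alpha,\mu$ are functions of $\sigma$. So $n=\nabla x$ for a function $x(\sigma)$, and $\dot\mu=0$ gives ${\rm tr}\,M=0$. The connection is
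$$
\nabla_nn=0,\qquad \nabla_{e_A}n=\ell e_A,\qquad \nabla_nu=q_Ae_A,\qquad \nabla_{e_A}u=M_{AB}e_B,
$$
where $q_A=K_{1A}$ and $\ell(x)=\alpha/y\ne0$. Put $2\omega=M_{23}-M_{32}$. Then $M^2$ is $\delta=S-\omega^2$ times the identity.

The Ricci identity for $n$ gives
$$
\begin{aligned}
R(u,n)n&=\ell q_Ae_A, & R(n,e_A)n&=(\ell'+\ell^2)e_A+\ell q_Au,\\
R(u,e_A)n&=\ell M_{AB}e_B, & R(e_2,e_3)n&=2\ell\omega\,u .
\end{aligned} \tag{36}
$$
The Ricci identity for $u$ gives $R(u,e_A)u=(\dot M+M^2)_{AB}e_B$ and $R(u,n)u=(\dot q+qM)_Be_B$. The latter vanishes by the pair symmetry of the curvature. The $uu$, $nn$, $AB$ and $uB$ components of (3) now give
$$
\delta=\frac\Lambda2-\frac\mu4,\quad \ell'+\ell^2=-\frac\Lambda2-\frac\mu4,\quad \dot M=0,\quad \mathcal K=\frac\mu2,\quad D_AM_{BA}=-\ell q_B . \tag{37}
$$

Next consider the $(n,e_2,e_3;e_3,e_2)$ component of the Bianchi identity. Its terms are
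$$
(\nabla_nR)(e_2,e_3,e_3,e_2)=\mathcal K'+2\ell|q|^2,
$$
$$
(\nabla_{e_2}R)(e_3,n,e_3,e_2)=\ell\left[\mathcal K+\ell'+\ell^2+M_{23}(2M_{23}-M_{32})-M_{22}M_{33}\right],
$$
and the last expression with $2\leftrightarrow3$. Adding them and using (37), we find
$$
\mu'=-4\ell\left(|q|^2+4\omega^2\right). \tag{38}
$$

*First, $q=0$.* By (38) and $\dot M=0$, $|q|$ is constant along $u$. Suppose $q\neq0$, and take $e_2$ along $q$. Since $\dot q=-qM$ and $\ddot q=\delta q$, the first two derivatives of $|q|^2$ give $M_{22}=0$ and $M_{23}(M_{23}+M_{32})=0$.

If $M_{23}\equiv0$, then $\delta=0$ and $\mu$ is constant, contradicting (38). Otherwise $\Sigma=0$. Then $\omega^2=-\delta$ depends only on $x$, so $D_AM=0$, contradicting the last equation of (37).

*Second, $\Sigma=0$.* By (37) and (38), $\omega$ and $S$ now depend only on $x$. The pair symmetry $R(n,e_A,u,e_B)=R(u,e_B,n,e_A)$ reads $M'+\ell M=\ell M^T$, so $\Sigma'=0$. If $\Sigma\ne0$, then by (P) it is parallel in all directions, and the projected connection is flat.

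The curvature of this connection on $(u,n)$ is $2\ell\omega$, so $\omega=0$. The Gauss equation then gives $\mu/2+S+\ell^2=0$, which is impossible for $\mu>0$.

Hence $u$ is a unit Killing vector, $\mathcal L_nu=0$, and $\mathcal L_ng$ is $2\ell$ times the transverse metric. The metric therefore has the form (11), with $r'/r=\ell$ and $\omega=\omega_0/r^2$. For such a metric $\mathcal K=k/r^2-\ell^2+3\omega^2$, where $k$ is the Gauss curvature of the two-metric. Equation (37) shows that $k$ is constant and gives (12). The relations $y'=\ell y=\alpha$ give (13). If $\omega_0=0$, we have the Einstein static universe with $h_\sigma=-1/2$, which belongs to class (ii).

Conversely, (11) and (12) solve (3). The Hessian of $\sigma$ is $Cr'(g_{ab}+u_au_b)$, so (13) is exactly (5). The converse for (i) and (ii) is immediate from (5). The theorem is proved.

### F. Which theories admit the rotating solution

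Equation (13) is a condition on the theory. Put $X=r^2$. By (4) we have $df/f=d\sigma/h$, so class (iii) requires
$$
\frac{d\ln |f|}{dX}=\frac{\Lambda X^2+2\omega_0^2}{X(\omega_0^2+kX-\Lambda X^2)},\qquad
h_\sigma=\frac{4\omega_0^2(\omega_0^2+kX-\Lambda X^2)}{(\Lambda X^2+2\omega_0^2)^2}-\frac{\Lambda X^2+\omega_0^2}{2(\Lambda X^2+2\omega_0^2)} . \tag{39}
$$
Together with $h_\sigma=1+fZ/F_\phi^2$, these equations parametrize all theories that admit class (iii). Under analytic continuation to $X=0$, they give $f\to0$ and $h_\sigma\to3/4$.

In Brans–Dicke theory with any potential, $h_\sigma=1+\omega_{\rm BD}f/(f+1/\kappa)$. This tends to $1$ as $f\to0$, and $\epsilon\not\equiv0$. So only class (i) occurs. The same is true of metric $f(R)$ gravity, which is the case $\omega_{\rm BD}=0$.

For $F=F_0-\xi\phi^2$ and $Z=1$, we have $f=4\xi(F_0-1/\kappa-f)(h_\sigma-1)$. The limit $X\to0$ forces $F_0=1/\kappa$. Then $h_\sigma=1-1/(4\xi)$ is constant and equal to $3/4$. So $\xi=1$, and (39) gives $\Lambda=k=0$. In suitable coordinates the solution is
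$$
\begin{gathered}
ds^2=-(dt+x_2\,dx_3)^2+dx^2+x\,(dx_2^2+dx_3^2),\\
\kappa\rho=\frac1{x^2},\qquad \phi=\phi_0x,\qquad V=\frac52\phi_0^2 .
\end{gathered} \tag{40}
$$
As a check, $R=1/x^2$ and $\Box\phi=\phi_0/x=R\phi$, which is the scalar equation. The potential is a positive constant, and $F>0$ for $0<x<(\kappa\phi_0^2)^{-1/2}$. Thus, among all couplings $\xi\neq0$ and all potentials in the model of [2], (40) is the only stealth dust solution that is not FRW.

## IV. Conclusion and discussion

We have classified the stealth dust solutions of STG without symmetry assumptions. The rolling scalar of the de Sitter ground state can remain hidden in a dust universe only if that universe is exactly FRW. No choice of $F$, $Z$ and $V$ hides a rolling scalar in the presence of shear, vorticity or a density gradient, however small. For dust, this proves the expectation of [5] at the fully non-linear level, and for every coupling. A scalar that is constant along the flow can hide on one more family, (11)–(13).

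The theorem also has a consequence within general relativity. Suppose that $g$ is a dust metric with $\rho>0$ and any $\Lambda$, and that $\sigma^{-2}g$ is Einstein. Then (5) holds with $h=-\sigma/2$, and $d\sigma\ne0$ on a dense set because $\alpha\ne0$. Class (iii) is excluded by (39). Hence *every dust spacetime that is locally conformal to an Einstein space is locally FRW*. For dust, this removes the extra hypotheses used in [9].

The classification is local and four-dimensional, and it assumes that both theories are sourced by the same dust. It does not cover fluids with pressure, or the stability of the listed solutions. Nor does it restrict solutions in which the scalar gravitates, such as the phantom-crossing cosmologies studied numerically in [2].

## References

[1] A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).

[2] H. Zhang and X.-Z. Li, *De Sitter ground state of scalar-tensor gravity and its fluctuation with dust*, arXiv:1006.3979.

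[3] E. Ayón-Beato, C. Martínez and J. Zanelli, Gen. Rel. Grav. **38**, 145 (2006); E. Ayón-Beato, C. Martínez, R. Troncoso and J. Zanelli, Phys. Rev. D **71**, 104037 (2005).

[4] N. Banerjee, R. K. Jain and D. P. Jatkar, Gen. Rel. Grav. **40**, 93 (2008); H. Maeda and K.-i. Maeda, Phys. Rev. D **86**, 124045 (2012).

[5] E. Ayón-Beato, A. A. García, P. I. Ramírez-Baca and C. A. Terrero-Escalante, Phys. Rev. D **88**, 063523 (2013).

[6] E. Ayón-Beato, P. I. Ramírez-Baca and C. A. Terrero-Escalante, *Cosmological stealths with nonconformal couplings*, arXiv:1512.09375.

[7] J. Blanco, C. Campuzano, V. H. Cárdenas and G. Cruz, *Stealth scalars on prescribed dark-energy backgrounds*, arXiv:2611.10231.

[8] J. Blanco, C. Campuzano, J. C. Corona-Oran and V. H. Cárdenas, *Non-geometrical perturbation on homogeneous stealth dust*, arXiv:2504.16313.

[9] N. Van den Bergh, J. Math. Phys. **27**, 1076 (1986); Gen. Rel. Grav. **18**, 649 (1986); J. Math. Phys. **29**, 1451 (1988); *Conformal Einstein perfect fluid spacetimes*, Spanish Relativity Meeting (2010).

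[10] G. Catino, Math. Z. **271**, 751 (2012).

[11] H. W. Brinkmann, Math. Ann. **94**, 119 (1925).

[12] G. F. R. Ellis, J. Math. Phys. **8**, 1171 (1967).

[13] G. F. R. Ellis, *Relativistic cosmology* (1971), reprinted in Gen. Rel. Grav. **41**, 581 (2009).
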